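\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the sharp lower bound for a class of non-local approximations of the total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
N.~Picenni bounded from below the liminf of the non-local functionals of H.~Brezis, A.~Seeger, J.~Van~Schaftingen and P.-L.~Yung by a combination of the absolutely continuous, jump and Cantor parts of the total variation. P.~Lahti then found the optimal coefficient of the Cantor part.

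We give a short proof of the optimal estimate. In dimension one, a change of variable turns the functional into an integral over the levels of the variation function. The contribution of each level is estimated by monotonicity, and Fatou's lemma concludes. The three parts of the derivative are treated together, with no covering argument and no approximation of the function. We also include a brief proof of Picenni's formula for the limit in the absence of a Cantor part.

\vspace{3ex}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 26B30, 26A45, 49Q20.

\vspace{2ex}

\noindent{\bf Key words:} non-local functionals, total variation, Cantor part, generalized inverse.
\end{abstract}

\section{Introduction}

This note concerns the asymptotic behavior of a family of non-local, non-convex functionals on functions of bounded variation. Fix an integer $N\geq 1$ and a real number $\gamma>0$. For $\lambda>0$ and a measurable function $u:\R^N\to\R$, we write
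$$E_{\gamma,\lambda}(u):=\left\{(x,y)\in\R^N\times\R^N:|u(y)-u(x)|>\lambda|y-x|^{1+\gamma}\right\}$$
and
$$F_{\gamma,\lambda}(u):=\lambda\iint_{E_{\gamma,\lambda}(u)}|y-x|^{\gamma-N}\,dx\,dy.$$

We denote by $\|\mu\|_\M$ the total variation of a measure $\mu$, and by $\dot{BV}(\R^N)$ the space of all $u\in L^1_{loc}(\R^N)$ whose derivative $Du$ is a finite measure. As usual, $Du=D^au+D^ju+D^cu$ is the decomposition into absolutely continuous, jump and Cantor parts, and $\dot{SBV}(\R^N)$ is the subspace where $D^cu=0$ (see \cite[Section~3.9]{AFP}). We also set
$$C_N:=\int_{\s^{N-1}}|\sigma_1|\,d\mathcal{H}^{N-1}(\sigma),$$
so that $C_1=2$.

These functionals are due to Brezis, Seeger, Van~Schaftingen and Yung \cite{BSVY-Lincei,BSVY}, and the case $\gamma=N$ goes back to \cite{BVY}. By \cite{BSVY}, the supremum of $F_{\gamma,\lambda}(u)$ over $\lambda$ is comparable to $\|Du\|_\M$. The limit as $\lambda\to+\infty$ equals $C_N\|Du\|_\M/\gamma$ when $Du$ is absolutely continuous, and $C_N\|Du\|_\M/(1+\gamma)$ when $u$ is the indicator of a smooth bounded convex set. It was asked in \cite[Section~9]{Brezis} and \cite[Section~7.2]{BSVY} whether the liminf always controls the total variation.

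For $u\in\dot{BV}(\R^N)$, Picenni \cite[Theorem~1.1]{Picenni} answered this question by showing that
\begin{equation}\label{est:Picenni}
\liminf_{\lambda\to+\infty}F_{\gamma,\lambda}(u)\geq\frac{C_N}{\gamma}\|D^au\|_\M+\frac{C_N}{1+\gamma}\|D^ju\|_\M+\frac{C_N(2^\gamma-1)}{\gamma(1+\gamma)2^{2+\gamma}}\|D^cu\|_\M.
\end{equation}
Lahti \cite{Lahti} raised the last coefficient to $C_N/(1+\gamma)$, and showed by an example that this value is optimal. Our purpose is to give a short proof of the estimate in this sharp form.

\begin{thm}[Picenni, Lahti]\label{thm:liminf}
Let $\gamma>0$ and $u\in\dot{BV}(\R^N)$. Then
\begin{equation}\label{th:liminf}
\liminf_{\lambda\to+\infty}F_{\gamma,\lambda}(u)\geq\frac{C_N}{\gamma}\|D^au\|_\M+\frac{C_N}{1+\gamma}\left(\|D^ju\|_\M+\|D^cu\|_\M\right).
\end{equation}
\end{thm}

This contains (\ref{est:Picenni}), because $(2^\gamma-1)/(\gamma\,2^{2+\gamma})\leq(\log 2)/4<1$. For completeness we also prove the companion result \cite[Theorem~1.2]{Picenni}.

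\begin{thm}[Picenni]\label{thm:SBV}
Let $\gamma>0$ and $u\in\dot{SBV}(\R^N)$. Then
$$\lim_{\lambda\to+\infty}F_{\gamma,\lambda}(u)=\frac{C_N}{\gamma}\|D^au\|_\M+\frac{C_N}{1+\gamma}\|D^ju\|_\M.$$
\end{thm}

\begin{rmk}
Lahti states (\ref{th:liminf}) in an arbitrary open set. Our proof gives this version as well (see Remark~\ref{rmk:open}).
\end{rmk}

\paragraph{\textmd{\textit{Overview of the technique}}}

As in \cite{Picenni,Lahti}, slicing reduces the problem to the real line. There, the proof in \cite{Picenni} builds three disjoint families of subsets of $E_{\gamma,\lambda}(u)$, one for each part of $Du$, and selects the family for the Cantor part by a covering lemma. The proof in \cite{Lahti} first treats monotone staircases, by an induction on the number of steps, and passes to monotone functions by a continuity lemma. It then reaches general functions through Vitali's covering theorem and the upper bound of \cite{BSVY}. The absolutely continuous part is estimated separately, and the two bounds are merged by localization.

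We replace these steps by one substitution. Let $V(x):=|Du|((-\infty,x])$, and assign to each pair of points $y-h<y$ the level
$$t=V(y)-\lambda h^{1+\gamma}.$$
Up to sign, this transforms the measure $\lambda h^{\gamma-1}\,dh\,dy$ into $dt\,dy/((1+\gamma)h)$. Now fix $t$, and let $z$ be the point where $V$ crosses the level $t$. The pairs with level $t$ straddle $z$ as long as $y$ stays in a certain interval $(z,z+r)$, and for large $\lambda$ they essentially belong to $E_{\gamma,\lambda}(u)$. On this interval $h\leq r$, since $V$ is monotone, and so $\int dy/h\geq 1$. Each level therefore contributes at least $1/(1+\gamma)$, and the levels fill an interval of length $\|Du\|_\M$. Where $V$ has a finite positive derivative, the same integral gives $1/\gamma$. No pair is counted twice because each pair has only one level, and this is why no covering is needed.

To our knowledge, this substitution has not been used before for these functionals. The remaining ingredients are known. The radius $r$ is a variant of the stopping radius used in \cite{Picenni} for the Cantor part, and both \cite{Picenni} and \cite{Lahti} exploit that $u$ is almost monotone near $|Du|$-almost every point. For Theorem~\ref{thm:SBV} we follow the density argument of \cite{Picenni}, which comes from \cite[Section~3.4]{BSVY}, with piecewise affine functions in place of piecewise smooth ones.

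\paragraph{\textmd{\textit{Recent developments}}}

Gobbino and Picenni \cite{GP} proved that the Gamma-liminf of $F_{\gamma,\lambda}$ is at least $C_N\log 2/(2^{\gamma+1}-1)$ times the total variation, which settles the question above also outside $\dot{BV}(\R^N)$. Gamma-convergence, with a constant given by a cell problem, is established in \cite{LYYYZ}. Further lower bounds, including negative values of $\gamma$ and metric spaces, can be found in \cite{Picenni26,DYYZ,DHYYZ}. These bounds do not distinguish the three parts of $Du$. Lahti and Li \cite{LL} identified the right-hand side of (\ref{th:liminf}) as the Gamma-limit for the area-strict convergence, using (\ref{th:liminf}) in their proof. We rely on none of these results.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:1d} proves both theorems on the real line, and Section~\ref{sec:Nd} carries out the slicing.

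\section{The one-dimensional case}\label{sec:1d}

When $N=1$, the symmetry of $E_{\gamma,\lambda}(u)$ gives
\begin{equation}\label{eq:F1d}
F_{\gamma,\lambda}(u)=2\lambda\int_\R dy\int_0^{+\infty}\one_{\{|u(y)-u(y-h)|>\lambda h^{1+\gamma}\}}\,h^{\gamma-1}\,dh.
\end{equation}

For $u\in\dot{BV}(\R)$ we always use the right-continuous representative, for which $u(y)-u(x)=Du((x,y])$ whenever $x<y$ (see \cite[Theorem~3.28]{AFP}). We set
$$M:=\|Du\|_\M,\qquad V(x):=|Du|((-\infty,x]),\qquad \rho_\lambda:=(M/\lambda)^{\frac{1}{1+\gamma}}.$$
We may assume that $M>0$. The function $V$ is nondecreasing and right-continuous. Its generalized inverse $Z(t):=\min\{x:V(x)\geq t\}$, defined for $t\in(0,M)$, satisfies
\begin{equation}\label{eq:inverse}
Z(t)\leq x\quad\Longleftrightarrow\quad t\leq V(x).
\end{equation}
In particular, $Z$ pushes the Lebesgue measure $\Leb^1$ on $(0,M)$ forward to $|Du|$.

The first lemma restates Lebesgue's differentiation theorems in terms of the levels $t$.

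\begin{lemma}\label{lemma:levels}
For $t\in(0,M)$, write $z:=Z(t)$ and $f(s):=V(z+s)-t$ for $s>0$. Then the following statements hold.
\begin{itemize}
\item[(i)] For almost every $t$, we have $\liminf_{s\to0^+}f(s)/s>0$.
\item[(ii)] For almost every $t$, we have
$$\frac{|u(y)-u(x)|}{V(y)-V(x)}\to1\qquad\text{as }x\to z^-\text{ and }y\to z^+.$$
\item[(iii)] There is a Borel set $T\subseteq(0,M)$, with $\Leb^1(T)\geq\|D^au\|_\M$, such that for every $t\in T$ the ratio $f(s)/s$ has a finite positive limit as $s\to0^+$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The monotone function $Z$ has a finite derivative at almost every $t$. For such $t$ there is $L>0$ with $Z(t+c)\leq z+Lc$ for all small $c>0$. By (\ref{eq:inverse}), this means that $f(Lc)\geq c$.

(ii) Write $Du=w|Du|$ with $w:\R\to\{-1,1\}$ Borel, and let $t$ be a Lebesgue point of $w\circ Z$. For $x<z<y$, from (\ref{eq:inverse}) we get $V(x)<t\leq V(y)$ and
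$$u(y)-u(x)=\int_{V(x)}^{V(y)}w(Z(\tau))\,d\tau.$$
If $V$ is continuous at $z$, the interval of integration shrinks to $t$, so the ratio tends to $|w(z)|=1$. Otherwise, numerator and denominator both tend to $|Du|(\{z\})>0$.

(iii) The derivative $V'$ exists almost everywhere and is the density of $|D^au|$. Hence $|D^au|$ is concentrated on a Borel set $A$ on which $V'$ exists and is finite and positive. The set $T:=Z^{-1}(A)$ has measure $|Du|(A)\geq\|D^au\|_\M$. If $t\in T$, then $V$ is continuous at $z$, so $V(z)=t$ and $f(s)/s\to V'(z)$.
\end{proof}

The second lemma is needed only for Theorem~\ref{thm:SBV}. It is a special case of \cite[Theorem~1.4]{BSVY}, and we recall its proof, which follows \cite{BVY}.

\begin{lemma}\label{lemma:sup}
There is a constant $c_\gamma$ such that $F_{\gamma,\lambda}(u)\leq c_\gamma\|Du\|_\M$ for all $u\in\dot{BV}(\R)$ and all $\lambda>0$.
\end{lemma}

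\begin{proof}
The nondegenerate compact intervals $I$ with $|Du|(I)>\lambda|I|^{1+\gamma}$ have length less than $\rho_\lambda$. By Vitali's covering lemma, they admit a disjoint subfamily $\{I_k\}$ such that each of them lies in one of the concentric dilations $5I_k$. The squares $5I_k\times5I_k$ then cover $E_{\gamma,\lambda}(u)$. Integrating $|y-x|^{\gamma-1}$ over these squares, we find
$$F_{\gamma,\lambda}(u)\leq\frac{2\cdot5^{1+\gamma}}{\gamma(1+\gamma)}\sum_k\lambda|I_k|^{1+\gamma}\leq\frac{2\cdot5^{1+\gamma}}{\gamma(1+\gamma)}\|Du\|_\M.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:liminf} when $N=1$}

\paragraph{\textmd{\textit{Change of variable}}}

Fix $\theta\in(0,1)$, and write (\ref{eq:F1d}) with $\theta\lambda$ in place of $\lambda$. In the inner integral we substitute $t=V(y)-\lambda h^{1+\gamma}$, so that
$$h=h_\lambda(t,y):=\left(\frac{V(y)-t}{\lambda}\right)^{\frac{1}{1+\gamma}}\qquad\text{and}\qquad\lambda h^{\gamma-1}\,dh=-\frac{dt}{(1+\gamma)h}.$$
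Discarding the levels $t\leq0$ and exchanging the integrals, we obtain
\begin{equation}\label{est:levels}
F_{\gamma,\theta\lambda}(u)\geq\frac{2\theta}{1+\gamma}\int_0^M I_\lambda(t)\,dt,\qquad\text{where}\quad I_\lambda(t):=\int_{G_\lambda(t)}\frac{dy}{h_\lambda(t,y)}
\end{equation}
and
$$G_\lambda(t):=\left\{y\in\R:\ V(y)>t\ \text{ and }\ |u(y)-u(y-h_\lambda(t,y))|>\theta\,(V(y)-t)\right\}.$$

\paragraph{\textmd{\textit{Contribution of one level}}}

Fix a level $t$ for which (i) and (ii) of Lemma~\ref{lemma:levels} hold, and let $z$ and $f$ be as in that lemma. Set
$$h(s):=h_\lambda(t,z+s)=(f(s)/\lambda)^{\frac{1}{1+\gamma}}\qquad\text{and}\qquad r=r_\lambda:=\inf\{s>0:h(s)\leq s\}.$$
By (i) we have $h(s)>s$ for all small $s$, while $h\leq\rho_\lambda$ everywhere. Hence $0<r\leq\rho_\lambda$, and in particular $r\to0$ as $\lambda\to+\infty$. Since $h$ is nondecreasing, the definition of $r$ gives
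\begin{equation}\label{est:key}
s<h(s)\leq h(r)\leq r\qquad\forall s\in(0,r).
\end{equation}

Take $s\in(0,r)$, and put $y:=z+s$ and $x:=y-h(s)$. By (\ref{est:key}) we have $z-r<x<z<y<z+r$, and also $V(x)<t<V(y)$. If $\lambda$ is large enough, independently of $s$, then (ii) yields
$$|u(y)-u(x)|\geq\theta\,(V(y)-V(x))>\theta\,(V(y)-t).$$
Thus $(z,z+r)\subseteq G_\lambda(t)$. Setting $s=r\eta$ and using $r\geq h(r)$, we deduce that
\begin{equation}\label{est:I}
I_\lambda(t)\geq\int_0^r\frac{ds}{h(s)}\geq\int_0^1\frac{h(r)}{h(r\eta)}\,d\eta=\int_0^1\left(\frac{f(r)}{f(r\eta)}\right)^{\frac{1}{1+\gamma}}d\eta.
\end{equation}

The last integrand is at least $1$, because $f$ is nondecreasing. If moreover $t\in T$, then by (iii) it converges as $\lambda\to+\infty$ to $\eta^{-1/(1+\gamma)}$, whose integral over $(0,1)$ is $1+1/\gamma$. By Fatou's lemma, it follows that
$$\liminf_{\lambda\to+\infty}I_\lambda(t)\geq1+\frac{1}{\gamma}\one_T(t)\qquad\text{for almost every }t\in(0,M).$$

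\paragraph{\textmd{\textit{Conclusion}}}

We apply Fatou's lemma again, this time in (\ref{est:levels}), and we get
$$\liminf_{\lambda\to+\infty}F_{\gamma,\lambda}(u)=\liminf_{\lambda\to+\infty}F_{\gamma,\theta\lambda}(u)\geq\frac{2\theta}{1+\gamma}\left(M+\frac{\|D^au\|_\M}{\gamma}\right).$$
Since $M=\|D^au\|_\M+\|D^ju\|_\M+\|D^cu\|_\M$, letting $\theta\to1^-$ gives (\ref{th:liminf}).
\qed

\begin{rmk}
If $u$ is monotone, then $|u(y)-u(x)|=V(y)-V(x)$ for all $x<y$, so (\ref{est:levels}) and (\ref{est:I}) hold with $\theta=1$ and for every $\lambda>0$. Hence $F_{\gamma,\lambda}(u)\geq2\|Du\|_\M/(1+\gamma)$ for every $\lambda>0$. This recovers the inequality for monotone functions on which the proof in \cite{Lahti} is based.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:SBV} when $N=1$}

Theorem~\ref{thm:liminf} supplies the lower bound, so it remains to prove that
\begin{equation}\label{est:limsup}
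\limsup_{\lambda\to+\infty}F_{\gamma,\lambda}(u)\leq\frac{2}{\gamma}\|D^au\|_\M+\frac{2}{1+\gamma}\|D^ju\|_\M.
\end{equation}

\paragraph{\textmd{\textit{Step 1: piecewise affine functions}}}

Suppose that finitely many nodes divide $\R$ into open intervals on which $u$ is affine. We allow jumps at the nodes. Let $L$ be the largest absolute value of the slopes.

Only pairs $(y-h,y)$ with $h<\rho_\lambda$ contribute to (\ref{eq:F1d}). Therefore, for large $\lambda$, almost every contributing pair either lies in one of the intervals or straddles exactly one node.

The two unbounded intervals, where $u$ is constant, give no contribution. In an interval of length $\ell$ where the slope is $a$, a contributing pair satisfies $\lambda h^\gamma<|a|$. These pairs account for at most
$$2\lambda\ell\int_0^{(|a|/\lambda)^{1/\gamma}}h^{\gamma-1}\,dh=\frac{2|a|\ell}{\gamma}.$$
Across a node with a jump of size $j\geq0$, a contributing pair satisfies $\lambda h^{1+\gamma}<j+L\rho_\lambda$, and for each $h$ the point $y$ ranges in an interval of length $h$. These pairs account for at most
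$$2\lambda\int_0^{((j+L\rho_\lambda)/\lambda)^{1/(1+\gamma)}}h^\gamma\,dh=\frac{2(j+L\rho_\lambda)}{1+\gamma}.$$
We sum over the intervals and the nodes. Since $\rho_\lambda\to0$, we obtain (\ref{est:limsup}).

\paragraph{\textmd{\textit{Step 2: general functions}}}

If $u\in\dot{SBV}(\R)$, then $Du$ is the sum of an $L^1$ function and an absolutely convergent series of Dirac masses. Approximating the former by step functions and truncating the latter, we find functions $u_k$ as in Step~1 such that $\|D(u-u_k)\|_\M\to0$.

For $\theta\in(0,1)$ we have $E_{\gamma,\lambda}(u)\subseteq E_{\gamma,\theta\lambda}(u_k)\cup E_{\gamma,(1-\theta)\lambda}(u-u_k)$. Hence Lemma~\ref{lemma:sup} gives
$$F_{\gamma,\lambda}(u)\leq\frac{1}{\theta}F_{\gamma,\theta\lambda}(u_k)+\frac{c_\gamma}{1-\theta}\|D(u-u_k)\|_\M.$$
We let $\lambda\to+\infty$ using Step~1, then $k\to+\infty$, and finally $\theta\to1^-$. This proves (\ref{est:limsup}).
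\qed

\section{The higher dimensional case}\label{sec:Nd}

The passage to $N>1$ is standard, and is the same as in \cite{Picenni,Lahti}. Let $u\in\dot{BV}(\R^N)$, which we may take to be a Borel function. For $\sigma\in\s^{N-1}$ and $\xi\in\sigma^\perp$, define the section $u_{\sigma,\xi}(\tau):=u(\xi+\tau\sigma)$ for $\tau\in\R$.

In the definition of $F_{\gamma,\lambda}(u)$ we set $x=y-h\sigma$, so that $|y-x|^{\gamma-N}\,dx=h^{\gamma-1}\,dh\,d\sigma$, and then $y=\xi+\tau\sigma$. Comparing with (\ref{eq:F1d}), we find
\begin{equation}\label{eq:slice_F}
F_{\gamma,\lambda}(u)=\int_{\s^{N-1}}\Phi_\lambda(\sigma)\,d\sigma,\qquad\text{where}\quad\Phi_\lambda(\sigma):=\frac12\int_{\sigma^\perp}F_{\gamma,\lambda}(u_{\sigma,\xi})\,d\xi.
\end{equation}

We also use the slicing theorem for functions of bounded variation \cite[Section~3.11]{AFP}, applied in balls that exhaust $\R^N$. It states that, for every $\sigma$, the section $u_{\sigma,\xi}$ is in $\dot{BV}(\R)$ for almost every $\xi\in\sigma^\perp$, and
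\begin{equation}\label{eq:slice_D}
\int_{\sigma^\perp}\|D^*u_{\sigma,\xi}\|_\M\,d\xi=\|\langle D^*u,\sigma\rangle\|_\M\qquad\text{for }*\in\{a,j,c\}.
\end{equation}
Finally, since $\int_{\s^{N-1}}|\langle v,\sigma\rangle|\,d\sigma=C_N|v|$ for every $v\in\R^N$, the polar decomposition of $D^*u$ gives
\begin{equation}\label{eq:average}
\int_{\s^{N-1}}\|\langle D^*u,\sigma\rangle\|_\M\,d\sigma=C_N\|D^*u\|_\M.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:liminf}]
Fatou's lemma, the case $N=1$ and (\ref{eq:slice_D}) show that, for every $\sigma$,
\begin{equation}\label{est:Phi}
\liminf_{\lambda\to+\infty}\Phi_\lambda(\sigma)\geq\frac{\|\langle D^au,\sigma\rangle\|_\M}{\gamma}+\frac{\|\langle D^ju,\sigma\rangle\|_\M+\|\langle D^cu,\sigma\rangle\|_\M}{1+\gamma}.
\end{equation}
We integrate in $\sigma$, and conclude by Fatou's lemma, (\ref{eq:slice_F}) and (\ref{eq:average}).
\end{proof}

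\begin{proof}[Proof of Theorem~\ref{thm:SBV}]
Fix $\sigma$. Since $D^cu=0$, by (\ref{eq:slice_D}) almost every section $u_{\sigma,\xi}$ is in $\dot{SBV}(\R)$. Lemma~\ref{lemma:sup} bounds $F_{\gamma,\lambda}(u_{\sigma,\xi})$ by $c_\gamma\|Du_{\sigma,\xi}\|_\M$, whose integral in $\xi$ is at most $c_\gamma\|Du\|_\M$. By dominated convergence and the case $N=1$, the quantity $\Phi_\lambda(\sigma)$ tends to the right-hand side of (\ref{est:Phi}). It is also bounded uniformly in $\lambda$ and $\sigma$, so the result follows from (\ref{eq:slice_F}) and (\ref{eq:average}).
\end{proof}

\begin{rmk}\label{rmk:open}
Theorem~\ref{thm:liminf} holds in every open set $\Omega\subseteq\R^N$, with the functional restricted to pairs in $\Omega\times\Omega$. When $N=1$, we extend the measure $Du$ by zero outside $\Omega$ and apply Lemma~\ref{lemma:levels} to a primitive of the extension. Then (\ref{est:levels}) holds if we add the condition $[y-h_\lambda(t,y),y]\subseteq\Omega$ to the definition of $G_\lambda(t)$. The rest of the proof is unchanged, because for almost every $t$ we have $z\in\Omega$, and hence $(z-r,z+r)\subseteq\Omega$ for large $\lambda$. When $N>1$, formulas (\ref{eq:slice_F}) and (\ref{eq:slice_D}) hold with each line replaced by its intersection with $\Omega$.
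\end{rmk}

\end{document}
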